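\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ul}{\underline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\title{Hyperbolic and elliptic beta integrals for arbitrary lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We attach a normalized hyperbolic and a normalized elliptic gamma function
to every lens space $L(r,a)$. For both functions, and in every rank, we
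prove the transformations of types $C$ and $A$ and the Selberg evaluation,
which Rains obtained for the three-sphere. The hyperbolic Nassrallah-Rahman
integral of Stokman is the case of rank one with $r=1$. For general $a$ only
univariate hyperbolic identities were known, and elliptic beta integrals
were available only for $a\equiv\pm1$ modulo $r$. A single proof covers the
hyperbolic and the elliptic case.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Euler's beta integral $\int_0^1x^{\alpha-1}(1-x)^{\beta-1}dx$ equals a
quotient of gamma functions. Evaluations of this kind exist for each of the
generalized gamma functions of Ruijsenaars \cite{Ru1}, two of which concern
us here. Let $\omega_1,\omega_2$ have positive real parts and put
$\omega=\frac12(\omega_1+\omega_2)$. In the \emph{hyperbolic case},
$\gamma(x)=\gamma(x;\omega_1,\omega_2)$ is the meromorphic continuation from
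the strip $0<\re x<2\re\omega$ of
\begin{equation}\label{hyp}
\gamma(x)=\exp\left(-\int_0^\infty\left(
\frac{\sinh(2(x-\omega)y)}{2\sinh(\omega_1y)\sinh(\omega_2y)}
-\frac{x-\omega}{\omega_1\omega_2y}\right)\frac{dy}{y}\right).
\end{equation}
In the \emph{elliptic case} we put $p_e=\exp(-2\pi\omega_e)$ ($e=1,2$) and
\begin{equation}\label{ell}
\gamma(x)=\exp\left(-\frac{\pi(x-\omega)^3}{3\omega_1\omega_2}\right)
\prod_{j,k=0}^\infty
\frac{1-\exp(2\pi x)p_1^{j+1}p_2^{k+1}}{1-\exp(-2\pi x)p_1^jp_2^k}.
\end{equation}
A sign $\pm$ in an argument means that the product over both signs is taken.
The most general integral in Stokman's paper \cite{St} is the hyperbolic
Nassrallah-Rahman integral, which in this notation reads
\begin{equation}\label{NR}
\frac{1}{2i\sqrt{\omega_1\omega_2}}\int_{-i\infty}^{i\infty}
\frac{\prod_{k=1}^6\gamma(t_k\pm z)}{\gamma(\pm2z)}\,dz
=\prod_{k<l}\gamma(t_k+t_l),\qquad \re t_k>0,\quad\sum_{k=1}^6t_k=2\omega.
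\end{equation}
(In \cite{St} the periods are $-1/\tau$ and $1$, and five of the $t_k$ are
written as $1-\tau_j$.) Its elliptic counterpart is due to Spiridonov
\cite{Sp1}.

These two integrals have been generalized in two directions. The first is
higher rank. Van Diejen and Spiridonov \cite{vDS1}, \cite{vDS2} introduced
multivariate versions for the root system $C_n$. Rains \cite{Ra1} proved the
elliptic ones and found transformations between integrals of different
dimensions, of types $C$ and $A$. He obtained their hyperbolic limits in
\cite{Ra2}.

The second direction comes from supersymmetric gauge theory, where \eqref{NR}
is an equality of partition functions on $S^3$. One replaces $S^3\subset\C^2$
by the lens space $L(r,a)$, its quotient by
$(u,v)\mapsto(\exp(2\pi ia/r)u,\exp(2\pi i/r)v)$, with $r\geq1$ and $a$
coprime to $r$. Every integration is then accompanied by a sum over $\Z/r\Z$.
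For $a\equiv-1$ (this space is often called $L(r,1)$), Kels \cite{K} proved the
elliptic beta integral, Spiridonov \cite{Sp2} its $C_n$ versions, and Kels and
Yamazaki \cite{KY} the two transformations of Rains. For the hyperbolic limit
see \cite{GK}. For $a\equiv1$ the univariate elliptic beta integral was proved
recently by \c{C}etin, Gahramanov and Sa\u{g}lam \cite{CGS1}. For general $a$,
the results that we know of are hyperbolic and univariate. They are the pentagon
identity of Dimofte \cite{D} and the extension of \eqref{NR} by Sarkissian and
Spiridonov \cite{SS}, together with its consequences.

In this paper we remove all of these restrictions at once. We treat every lens
space and every rank, in the hyperbolic as well as in the elliptic case.

Since $L(r,a)$ depends only on $a$ modulo $r$, we may and do take $a$ odd.
Choose an integer $d$ with $ad\equiv1+r$ modulo $2r$, and define
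$\epsilon:\Z\to\{1,-1\}$ by
\begin{equation}\label{eps}
\epsilon(0)=1,\qquad\epsilon(\ell+1)=(-1)^{\lceil d\ell/r\rceil}\epsilon(\ell).
\end{equation}
For $\nu\in\frac12\Z/\Z$ put $\G_\nu=\C\times(\Z+\nu)$. Points are added
coordinatewise and are written as $Z=(z,\hat z)$, $T=(t,\hat t\,)$, and so on.
A complex number $c$ is identified with $(c,0)$. The \emph{lens gamma function}
on $\G_0$ is
\begin{equation}\label{Gamma}
\Gamma(Z)=\epsilon(\hat z)
\prod_{\substack{0\leq j,k<r\\ \hat z+aj+k\equiv0\ (\mathrm{mod}\ r)}}
\gamma(z+j\omega_1+k\omega_2;r\omega_1,r\omega_2),
\end{equation}
with $\gamma$ given by either \eqref{hyp} or \eqref{ell}. We put
\[
P_1=(\omega_1,a),\quad P_2=(\omega_2,1),\quad\Omega=P_1+P_2,\quad
R=(0,r),\quad I=(i,0).
\]
Note that $\frac12\Omega\in\G_0$. Let $\Lambda=\Z R$ in the hyperbolic case and
$\Lambda=\Z R+\Z I$ in the elliptic case. We integrate over the cycle
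$\T_\nu=(i\R\times(\Z+\nu))/\Lambda$ by
\[
\int_{\T_\nu}f(Z)\,dZ=\frac{1}{2\pi i\kappa}\sum_{\hat z=\nu}^{\nu+r-1}
\int f(z,\hat z)\,dz,
\]
where $z$ runs upwards over $i\R$, respectively over $[0,i]$, and
\[
\kappa=\frac{r\sqrt{\omega_1\omega_2}}{2\pi},\qquad\text{respectively}\qquad
\kappa=\frac{\exp\bigl(\pi r\omega^3/(3\omega_1\omega_2)\bigr)}
{2\pi(p_1^r;p_1^r)_\infty(p_2^r;p_2^r)_\infty}.
\]

The first result is the transformation of type $C$. Let $n,m\geq0$ and
$N=n+m+2$, and let $T_1,\ldots,T_{2N}\in\G_\nu$ satisfy $\sum_kT_k=(m+1)\Omega$.
Define
\begin{equation}\label{Cdef}
\cC_n(\ul T)=\frac{1}{2^nn!}\int_{\T_\nu^n}
\prod_{j<l}\frac{1}{\Gamma(\pm Z_j\pm Z_l)}
\prod_{j=1}^n\frac{\prod_{k=1}^{2N}\Gamma(T_k\pm Z_j)}{\Gamma(\pm2Z_j)}\,dZ_j,
\end{equation}
with $\cC_0=1$. Put $T_k'=\frac12\Omega-T_k$. We prove in \S3 that
\begin{equation}\label{C}
\cC_n(\ul T)=\prod_{k<l}\Gamma(T_k+T_l)\;\cC_m(\ul T')
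\end{equation}
when $0<\re t_k<\re\omega$ for all $k$. For $m=0$ this is an evaluation. For
$n=1$ and $m=0$ it is the Nassrallah-Rahman integral of $L(r,a)$,
\begin{equation}\label{NRlens}
\frac12\int_{\T_\nu}\frac{\prod_{k=1}^6\Gamma(T_k\pm Z)}{\Gamma(\pm2Z)}\,dZ
=\prod_{k<l}\Gamma(T_k+T_l).
\end{equation}
Up to the normalization of the gamma function, \eqref{NRlens} contains
\eqref{NR} and the beta integrals of \cite{Sp1}, \cite{K}, \cite{GK}, \cite{SS}
and \cite{CGS1}.

For type $A$, let $n,m\geq1$ and $N=n+m$, and let $W,T_k,S_k\in\G_0$
($1\leq k\leq N$) satisfy $\sum_k(T_k+S_k)=m\Omega$. Define
\begin{equation}\label{Adef}
\cA_n(W;\ul T,\ul S)=\frac{1}{n!}\int_{Z_1+\cdots+Z_n=W}
\frac{\prod_{j=1}^n\prod_{k=1}^N\Gamma(T_k+Z_j)\Gamma(S_k-Z_j)}
{\prod_{j<l}\Gamma(\pm(Z_j-Z_l))}\,dZ_1\cdots dZ_{n-1},
\end{equation}
where $Z_1,\ldots,Z_{n-1}$ run over $w/n+\T_0$. Put $T_k'=\frac12\Omega-T_k$,
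$S_k'=\frac12\Omega-S_k$ and $W'=W+\sum_kT_k-\frac m2\Omega$. We prove in \S4 that
\begin{equation}\label{A}
\cA_n(W;\ul T,\ul S)=\prod_{k,l=1}^N\Gamma(T_k+S_l)\;\cA_m(W';\ul T',\ul S')
\end{equation}
provided that, for all $k$,
\begin{equation}\label{Adom}
-\re t_k<\re w/n<\re s_k,\qquad-\re t_k'<\re w'/m<\re s_k'.
\end{equation}

Finally, let $n\geq1$, and let $G\in\G_0$ and $T_1,\ldots,T_6\in\G_\nu$ satisfy
$(2n-2)G+\sum_kT_k=\Omega$. The Selberg integral of $L(r,a)$ is
\begin{equation}\label{S}
\begin{split}
\frac{1}{2^nn!}\int_{\T_\nu^n}
\prod_{j<l}\frac{\Gamma(G\pm Z_j\pm Z_l)}{\Gamma(\pm Z_j\pm Z_l)}
&\prod_{j=1}^n\frac{\prod_{k=1}^6\Gamma(T_k\pm Z_j)}{\Gamma(\pm2Z_j)}\,dZ_j\\
&=\prod_{j=1}^n\Bigl(\frac{\Gamma(jG)}{\Gamma(G)}
\prod_{k<l}\Gamma\bigl((j-1)G+T_k+T_l\bigr)\Bigr).
\end{split}
\end{equation}
Here $\re g>0$ and $\re t_k>0$, and in the hyperbolic case convergence requires
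\begin{equation}\label{Sconv}
\re\frac{2\omega+(n-1)g}{\omega_1\omega_2}>0.
\end{equation}
The proof is in \S5.

To our knowledge, the elliptic identities are new for $a\not\equiv\pm1$, even in
rank one, and the identities of higher rank are new in both cases for
$a\not\equiv-1$.

The plan of the proofs of \eqref{C} and \eqref{A} is due to Rains \cite{Ra1} and
was also followed in \cite{KY}. One proves a special case by determinants,
pinches contours to get a dense set of cases, and concludes by continuity. Two
ingredients make it work in the present generality. One is the sign \eqref{eps}.
With it, the two difference equations of $\Gamma$ have odd theta functions of
linear forms on $\G_0$ as coefficients, for every $(r,a)$. This rests on a
reciprocity law for $\epsilon$, proved in the appendix, \S6. The other is to
arrange the pinchings along an irrational rotation (\S2.2). The parameters then
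stay in a region where simple contours are available, and the hyperbolic case
needs no limit from the elliptic one. The Selberg integral is deduced from
\eqref{C} by Gustafson's double integral method \cite{G}, as in \cite{vDS1} and
\cite{Sp2}.

\begin{rema}
The product in \eqref{Gamma}, without the sign, is not new. In the hyperbolic case
it is Dimofte's function \cite{D} up to an exponential factor, see also
\cite{CGS2}. For elliptic gamma functions of rational cones and of general lens
spaces, see \cite{W} and \cite{JLLL}. The need for signs in lens space partition
functions was pointed out by Imamura and Yokoyama \cite{IY}, and \cite{SS} uses a
hyperbolic normalization that involves Dedekind sums. We do not treat the
$W(E_7)$ symmetry of the Selberg integral with eight parameters, which is proved
in \cite{Ra1} for $r=1$.
\end{rema}

{\bf Notations:}
We write $(u_1,\ldots,u_k;p)_\infty=\prod_{l=1}^k\prod_{j\geq0}(1-u_lp^j)$. We put
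$\Pi=\{0\}$ in the hyperbolic case and $\Pi=\Z$ in the elliptic case. The relation
$f\asymp g$ means that $|f/g|$ is bounded above and below by positive constants.

\section{Pairing and pinching of parameters}

\subsection{Periodicity and decay}
For $e=1,2$ put $\vartheta_e(x)=2\sin(\pi x/(r\omega_e))$ in the hyperbolic case, and
\[
\vartheta_e(x)=c_e\exp\Bigl(\pi x-\frac{\pi x^2}{r\omega_e}\Bigr)
\bigl(\exp(-2\pi x),p_e^r\exp(2\pi x);p_e^r\bigr)_\infty
\]
in the elliptic case, with nonzero constants $c_e$ fixed by \eqref{gammadiff}. In
both cases $\vartheta_e$ is odd, $\vartheta_e(x+r\omega_e)=-\vartheta_e(x)$, and the
zeros of $\vartheta_e$ are the points of $r\omega_e\Z+i\Pi$. For $Z\in\G_0$ set
\[
[Z]_1=\vartheta_1(z-d\hat z\omega_1),\qquad
[Z]_2=(-1)^{\hat z}\vartheta_2(z-\hat z\omega_2).
\]
These functions are odd. Since $(ad-1)/r$ is odd, we have $[Z+P_e]_e=-[Z]_e$ for
$e=1,2$. We also need
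\[
B(Z,U)=\frac{\pi i}{r}\Bigl(d\hat z\hat u-\frac{zu}{\omega_1\omega_2}\Bigr),\qquad
\lambda(c)=\frac{\pi}{r}\re\frac{c}{\omega_1\omega_2},\qquad
\rho=\lambda(2\omega)>0.
\]
The following proposition is proved in \S6.

\begin{prop}\label{props}
{\rm(i)} We have
\[
\Gamma(Z)\Gamma(\Omega-Z)=1,\qquad\Gamma(Z+P_2)=[Z]_1\Gamma(Z),\qquad
\Gamma(Z+P_1)=[Z]_2\Gamma(Z).
\]
{\rm(ii)} At a pole of $\Gamma$ we have
$z\in-\Z_{\geq0}\omega_1-\Z_{\geq0}\omega_2+i\Pi$. The poles with $\re z=0$ are the
points of $\Lambda$. They are simple, and the residue at the origin is $\kappa$.\\
{\rm(iii)} We have $\Gamma(Z+2R)=\Gamma(Z)$ and
\[
\Gamma(U+R)\Gamma(V-R)=(-1)^{d(\hat u+\hat v)}\Gamma(U)\Gamma(V).
\]
In the elliptic case, moreover,
\[
\Gamma(U+I)\Gamma(V-I)=\exp\bigl(B(U+V-\Omega,U-V+I)\bigr)\Gamma(U)\Gamma(V).
\]
{\rm(iv)} In the hyperbolic case, as $|\im z|\to\infty$,
\[
\Gamma(U+Z)\Gamma(V-Z)\asymp\exp\bigl(\lambda(u+v-2\omega)|\im z|\bigr),
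\]
locally uniformly in $u,v,\re z,\omega_1,\omega_2$.
\end{prop}

For $U\in\G_{1/2}$ write $\langle U\rangle_e=[U+\frac12P_e]_e$. This is an even
function. It has no zeros with $\re u=0$ when the periods are real. Part (i) gives
\begin{equation}\label{special}
\frac{1}{\Gamma(\pm Z)}=-[Z]_1[Z]_2,\qquad
\Gamma(\tfrac12P_e\pm U)=\frac{1}{\langle U\rangle_e},\qquad
\Gamma(P_1\pm Z)=\frac{1}{\Gamma(P_2\pm Z)}=\frac{[Z]_2}{[Z]_1}.
\end{equation}
In particular $1/\Gamma(\pm Z)$ is entire, with double zeros on $\Lambda$.

\begin{lem}\label{welldef}
The integrands of \eqref{Cdef}, \eqref{Adef} and \eqref{S} are well defined on their
cycles. In the hyperbolic case they decay exponentially, locally uniformly in the
parameters.
\end{lem}
\begin{proof}
Consider \eqref{Cdef} and \eqref{S}. Apart from $1/\Gamma(\pm2Z_j)$, the factors that
depend on $Z_j$ are an even number of terms $\Gamma(T\pm Z_j)^{\pm1}$ with
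$T\in\G_\nu$. Under $Z_j\mapsto Z_j+R$ each term is multiplied by $(-1)^{2\nu d}$,
while $\Gamma(\pm2Z_j)$ is unchanged. Under $Z_j\mapsto Z_j+I$, the term
$\Gamma(T\pm Z_j)$ is multiplied by $\exp B(2T-\Omega,2Z_j+I)$ and
$1/\Gamma(\pm2Z_j)$ by $\exp B(4\Omega,2Z_j+I)$. The total multiplier is
$\exp B(X,2Z_j+I)$ with
\[
X=2\sum_kT_k-2N\Omega+4\Omega+2(n-1)\Omega,\quad\text{respectively}\quad
X=2\sum_kT_k-2\Omega+4(n-1)G.
\]
In both cases $X=0$. In \eqref{Adef}, the shift of one variable by $R$ produces a
constant sign. Its shift by $I$ produces a constant times
$\exp(-2B(\Omega,\sum_lZ_l))$. Neither constant depends on the variable chosen, so
the integrand is invariant under the shifts in $\Lambda^n$ with sum zero.

In the hyperbolic case put $y_j=|\im z_j|$, and note that
$|\im(z_j+z_l)|+|\im(z_j-z_l)|=2\max(y_j,y_l)$. By Proposition \ref{props}(iv) the
integrand of \eqref{Cdef} is
\[
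O\Bigl(\exp\Bigl(-2n\rho\sum_jy_j+2\rho\sum_{j<l}\max(y_j,y_l)\Bigr)\Bigr)
=O\Bigl(\exp\Bigl(-2\rho\sum_jy_j\Bigr)\Bigr).
\]
That of \eqref{Adef} is $O(\exp(-n\rho\sum_jy_j+(n-1)\rho\sum_jy_j))$. For
$y_1\geq\cdots\geq y_n$, that of \eqref{S} is
$O(\exp(-4\sum_j\lambda(\omega+(j-1)g)y_j))$. The sum of the first $k$ coefficients
in this exponent is $-2k\lambda(2\omega+(k-1)g)$, which is negative for
$1\leq k\leq n$ by \eqref{Sconv}.
\end{proof}

It follows that, for fixed discrete coordinates, all three integrals are holomorphic
in the continuous parameters and in $\omega_1,\omega_2$ on the domains given in \S1.

\subsection{Paired parameters}
From here on, up to the proofs of Theorems \ref{thmC} and \ref{thmA}, we assume that
\begin{equation}\label{real}
\omega_1,\omega_2>0,\qquad\omega_1/\omega_2\notin\mathbb{Q}.
\end{equation}
For a nonzero integer $k$, let $A_k=(\alpha_k,\hat\alpha_k)$ be the unique element of
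$kP_1+\Z\Omega$ with $0<\alpha_k<2\omega$. Then
\[
A_1=P_1,\qquad A_{-1}=P_2,\qquad A_{-k}=\Omega-A_k.
\]
A \emph{type} is a tuple $\ul k=(k_1,\ldots,k_N)$ of nonzero integers with sum zero.
For a type, $\sum_jA_{k_j}$ is one of $\Omega,2\Omega,\ldots,(N-1)\Omega$.

\begin{lem}\label{induction}
Let $\mathcal{K}$ be a set of types, stable under permutations of the entries and
under $\ul k\mapsto-\ul k$. Suppose that
\begin{itemize}
\item[(a)] $\mathcal{K}$ contains the types with all entries $\pm1$;
\item[(b)] if $k_1=k'+k''$, $A_{k_1}=A_{k'}+A_{k''}$ and
$(k',k'',k_2,\ldots,k_N)\in\mathcal{K}$, then $(k_1,\ldots,k_N)\in\mathcal{K}$.
\end{itemize}
Then $\mathcal{K}$ contains every type.
\end{lem}
\begin{proof}
Use induction on $\sum_j(|k_j|-1)$. If this number is positive, we may assume that
$k_1=k'+k''$ with $k',k''$ nonzero and of the same sign. Splitting $k_1$ lowers the
number by one. Now $A_{k'}+A_{k''}$ equals $A_{k_1}$ or $A_{k_1}+\Omega$. In the first
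case (b) applies to $\ul k$. In the second case $A_{-k'}+A_{-k''}=A_{-k_1}$, and (b)
applies to $-\ul k$.
\end{proof}

\begin{lem}\label{dense}
Let $U_1,\ldots,U_N\in(0,2\omega)\times\Z$ have their sum in $\Z\Omega$. There are types
$\ul k$ with $\sum_jA_{k_j}=\sum_jU_j$ such that, for all $j$,
$\hat\alpha_{k_j}\equiv\hat u_j$ modulo $2r$ and $\alpha_{k_j}$ is arbitrarily close
to $u_j$.
\end{lem}
\begin{proof}
The image of $\Z P_1+\Z P_2$ in $\R\times\Z/2r\Z$ is dense. Indeed, $2rP_1$ and $2rP_2$
generate a dense subgroup of $\R\times\{0\}$, and the second coordinate of $P_2$ is $1$.
Every element of $\Z P_1+\Z P_2$ with first coordinate in $(0,2\omega)$ is some $A_k$.
Approximate $U_1,\ldots,U_{N-1}$ by such elements and let the sum determine the last
one. Then $\sum_jk_j=0$, because $P_1$ and $\Omega$ are independent over $\Z$.
\end{proof}

\subsection{Pinching}
Condition (b) will be checked with the following limit.

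\begin{lem}\label{poisson}
Let $\mathcal{N}$ be a small neighbourhood of $0$ in $\T_0$. Let $F_\delta$
$(\delta>0)$ be uniformly bounded measurable functions on $\mathcal{N}$ such that
$F_\delta(Z)\to F$ as $(\delta,Z)\to(0,0)$. Then
\[
\lim_{\delta\searrow0}\frac{1}{\Gamma(2\delta)}
\int_{\mathcal{N}}\Gamma(\delta\pm Z)F_\delta(Z)\,dZ=F.
\]
\end{lem}
\begin{proof}
The function $z\Gamma(z,0)$ is analytic at $0$, with value $\kappa$. Hence, for
$Z=(iy,0)$, the measure $\Gamma(\delta\pm Z)dZ/\Gamma(2\delta)$ is the Poisson kernel
$\delta\,dy/(\pi(\delta^2+y^2))$ times a bounded factor which tends to $1$ as
$(\delta,y)\to(0,0)$.
\end{proof}

\section{The transformation of type $C$}

\subsection{Contours}
Assume \eqref{real}. A \emph{contour} is a curve $\{\varphi(y)+iy\}$ with $\varphi$ real,
odd, continuous and piecewise linear. We require $\varphi$ to have compact support in
the hyperbolic case and period one in the elliptic case. A contour is \emph{admissible}
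for $\ul T$ if $\varphi(\im t_k)<\re t_k$ for all $k$. Admissible contours exist exactly
when
\begin{equation}\label{adm}
t_k+t_l\notin(-\infty,0]+i\Pi\qquad(1\leq k\leq l\leq2N).
\end{equation}
The poles in $z_j$ of the integrand of \eqref{Cdef} do not depend on the other
variables, and they lie on the half-lines $\pm(t_k+[0,\infty))+i\Pi$. So by Cauchy's
theorem, integration over an admissible contour in place of the imaginary axis defines
$\cC_n(\ul T)$ as a holomorphic function on the set \eqref{adm}.

Let $\cD$ be the set of balanced $\ul T$ for which both $\ul T$ and $\ul T'$ satisfy
\eqref{adm}. Both sides of \eqref{C} are holomorphic on $\cD$. For fixed imaginary parts,
the conditions that $\cD$ imposes on the real parts are convex.

We say that $\ul T$ has type $\ul k$ if $T_{2j-1}+T_{2j}=A_{k_j}$ for $j=1,\ldots,N$. The
type determines $m$ and $n$. Let $\mathcal{K}$ be the set of types $\ul k$ such that
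\eqref{C} holds for all $\ul T\in\cD$ of type $\ul k$. It is stable under permutations.
By the reflection formula, \eqref{C} for $\ul T$ is equivalent to \eqref{C} for $\ul T'$.
Hence $\mathcal{K}$ is stable under $\ul k\mapsto-\ul k$.

\subsection{The determinantal case}
\begin{lem}\label{baseC}
$\mathcal{K}$ contains the types with all entries $\pm1$.
\end{lem}
\begin{proof}
For such a type $m=n$, and the parameters are
\[
\tfrac12P_1+X_k,\quad\tfrac12P_1-X_k,\quad\tfrac12P_2+Y_k,\quad\tfrac12P_2-Y_k
\qquad(0\leq k\leq n)
\]
with $X_k,Y_k\in\G_{\nu+1/2}$. Scaling $\re x_k$ and $\re y_k$ to zero keeps us in $\cD$.
By analytic continuation we may therefore take $x_k,y_k$ imaginary and generic, and
integrate over $\T_\nu$. Write $\cC(X,Y)$ for the integral. The dual integral is
$\cC(Y,X)$. By \eqref{special} and the reflection formula,
\[
\prod_{k<l}\Gamma(T_k+T_l)=\prod_{0\leq k<l\leq n}
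\frac{[X_k\pm X_l]_2[Y_k\pm Y_l]_1}{[X_k\pm X_l]_1[Y_k\pm Y_l]_2}.
\]
So we have to show that
\[
H(X,Y)=\prod_{0\leq k<l\leq n}[X_k\pm X_l]_1[Y_k\pm Y_l]_2\;\cC(X,Y)
\]
is symmetric in $X$ and $Y$.

There is an even meromorphic function $\xi$ with
$\vartheta_e(u\pm v)=\vartheta_e(u)^2\vartheta_e(v)^2(\xi(v)-\xi(u))$, and
$\vartheta_e(2u)$ is a constant multiple of $\vartheta_e(u)^4\xi'(u)$. Indeed $\xi$ is a
multiple of $\vartheta_e^{-2}$, respectively of a Weierstrass $\wp$-function. Cauchy's
determinant in the values of $\xi$ then gives
\begin{equation}\label{cauchy}
\det_{1\leq j,k\leq n}\left(\frac{\partial}{\partial z_j}
\log\frac{\langle X_k\pm Z_j\rangle_e}{\langle X_0\pm Z_j\rangle_e}\right)
=c\,\frac{\prod_{0\leq k<l\leq n}[X_k\pm X_l]_e\prod_{j<l}[Z_j\pm Z_l]_e\prod_j[2Z_j]_e}
{\prod_{k=0}^n\prod_{j=1}^n\langle X_k\pm Z_j\rangle_e}.
\end{equation}
The constant $c\neq0$ does not depend on the $X_k$ and $Z_j$. This includes their
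discrete coordinates, since the sign $(-1)^{2\hat u}$ which occurs in $[U\pm V]_2$
depends only on the class of $\hat u$ modulo $\Z$.

Put $\zeta_e(U)=\partial_u\log\langle U\rangle_e$ and
\[
(D_k^Xf)(Z)=f(Z+X_k)+f(Z-X_k)-f(Z+X_0)-f(Z-X_0).
\]
The entries in \eqref{cauchy} are $(D_k^X\zeta_e)(Z_j)$. In the elliptic case we add
$2\pi u/(r\omega_e)$ to $\zeta_e$, which does not alter these entries. Then in both cases
$\zeta_e$ is a bounded function on $\T_{1/2}$. In the hyperbolic case it tends
exponentially fast to constants at $\pm i\infty$, so $D_k^X\zeta_e$ is integrable.

By \eqref{special}, the integrand of $H(X,Y)$ is a constant multiple of the product of
\eqref{cauchy} for $(e,X)=(1,X)$ and for $(2,Y)$. Expanding the two determinants gives
\[
H(X,Y)=c'\det_{1\leq k,l\leq n}
\left(\int_{\T_\nu}(D_k^X\zeta_1)(D_l^Y\zeta_2)\,dZ\right),
\]
with $c'$ independent of $X$ and $Y$. The operators $D_k^X$ and $D_l^Y$ commute, and by
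translation invariance of $dZ$ they can be moved from one factor to the other. Hence
\[
\int_{\T_\nu}(D_k^X\zeta_1)(D_l^Y\zeta_2)\,dZ
=\int_{\T_{1/2}}(D_l^YD_k^X\zeta_1)\,\zeta_2\,dZ
=\int_{\T_\nu}(D_l^Y\zeta_1)(D_k^X\zeta_2)\,dZ.
\]
So interchanging $X$ and $Y$ transposes the matrix.
\end{proof}

\subsection{Pinching}
\begin{lem}\label{pinchC}
$\mathcal{K}$ satisfies condition {\rm(b)} of Lemma \ref{induction}.
\end{lem}
\begin{proof}
Let $\ul T\in\cD$ have type $\ul k$. By continuity we may assume that the $2N$ numbers
$\im t_l$ are distinct modulo $\Pi$. Put $V=T_1-A_{k'}$, so that $T_2=A_{k''}-V$, and
\[
\ul T^\delta=(T_1-\delta,\ \delta-V,\ T_2-\delta,\ \delta+V,\ T_3,\ldots,T_{2N}).
\]
This tuple has type $(k',k'',k_2,\ldots,k_N)$, with ranks $n+1$ and $m$. The only sums of
two of its continuous coordinates that are real modulo $i\Pi$ are $\alpha_{k'}$,
$\alpha_{k''}$, $2\delta$, $\alpha_{k_1}-2\delta$ and the $\alpha_{k_j}$ with $j\geq2$. So
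$\ul T^\delta\in\cD$ for small $\delta>0$, and \eqref{C} holds for $\ul T^\delta$ by
hypothesis. We divide this identity by $\Gamma(2\delta)$ and let $\delta\searrow0$.

The dual parameters satisfy \eqref{adm} also at $\delta=0$. There the two parameters
$\frac12\Omega+V$ and $\frac12\Omega-V$ cancel from the integrand by the reflection
formula. Hence the right hand side tends to
\[
\prod_{l=1}^{2N}\Gamma(T_l\pm V)\prod_{k<l}\Gamma(T_k+T_l)\;\cC_m(\ul T').
\]
The first product is finite and nonzero. It therefore suffices to prove that
\begin{equation}\label{limC}
\lim_{\delta\searrow0}\frac{\cC_{n+1}(\ul T^\delta)}{\Gamma(2\delta)}
=\prod_{l=1}^{2N}\Gamma(T_l\pm V)\;\cC_n(\ul T).
\end{equation}

Choose a contour that is admissible for $\ul T$, passes through $v$, and is vertical near
$v$. This is possible because $t_1=v+\alpha_{k'}$ and $t_2=-v+\alpha_{k''}$. The contour is
admissible for $\ul T^\delta$ when $\delta>0$ is small. Call the variables
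$Z_0,\ldots,Z_n$, and let $\|Z\|$ be the Euclidean distance from $Z$ to
$\{V,-V\}+\Lambda$. By symmetry we may restrict the integration to the region where
$\|Z_0\|\leq\|Z_j\|$ for all $j$, if we replace $(n+1)!$ by $n!$. On this region the
quotients
\[
\frac{\Gamma(\delta\pm V\pm Z_j)}{\Gamma(\pm Z_0\pm Z_j)}\qquad(1\leq j\leq n)
\]
are locally bounded, uniformly in $\delta$. Indeed, the numerator is $O(\|Z_j\|^{-2})$,
while one of $Z_j+Z_0$ and $Z_j-Z_0$ lies within distance $2\|Z_j\|$ of $\Lambda$, where
$1/\Gamma(\pm\,\cdot\,)$ has double zeros. For $Z_j\notin\{V,-V\}+\Lambda$, the quotient
tends to $1$ as $\delta\to0$ and $Z_0$ tends to $V$ or $-V$. Integrating over
$Z_1,\ldots,Z_n$ first, we get
\[
\cC_{n+1}(\ul T^\delta)=\frac12\int\Gamma(\delta\pm V\pm Z_0)F_\delta(Z_0)\,dZ_0
\]
with $F_\delta$ locally bounded, uniformly in $\delta$. The bound in Lemma \ref{welldef}
holds uniformly in $\delta$ at infinity. So by dominated convergence
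\[
F_\delta(Z_0)\longrightarrow
\frac{\prod_l\Gamma(T_l\pm V)}{\Gamma(\pm2V)}\;\cC_n(\ul T)
\]
as $\delta\to0$ and $Z_0$ tends to $V$ or $-V$. The part of the $Z_0$-integral outside
small neighbourhoods of $V$ and $-V$ stays bounded, whereas $\Gamma(2\delta)\to\infty$. By
Lemma \ref{poisson}, each of the two neighbourhoods contributes one half of the right hand
side of \eqref{limC}.
\end{proof}

\subsection{The transformation}
\begin{thm}[Transformation of type $C$]\label{thmC}
Let $L(r,a)$ be any lens space and let $\re\omega_1,\re\omega_2>0$. Let $n,m\geq0$, and let
$T_1,\ldots,T_{2n+2m+4}\in\G_\nu$ satisfy $\sum_kT_k=(m+1)\Omega$ and
$0<\re t_k<\re\omega$. Then \eqref{C} holds, in the hyperbolic and in the elliptic case.
For $m=0$ it is enough that $\re t_k>0$ for all $k$.
\end{thm}
\begin{proof}
Assume \eqref{real} first. By Lemmas \ref{induction}, \ref{baseC} and \ref{pinchC}, formula
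\eqref{C} holds for parameters in $\cD$ of any type. Neither side changes when the
$\hat t_k$ are altered by multiples of $2r$, subject to the balancing condition. So Lemma
\ref{dense} and continuity give \eqref{C} for all real $t_k\in(0,\omega)$ and arbitrary
discrete coordinates. By continuity again, $\omega_1/\omega_2$ may be rational.

Now fix the discrete coordinates. The conditions of the theorem define a convex open subset
of a complex linear space of points $(\omega_1,\omega_2,\ul t)$. Both sides are holomorphic
on this set and agree at its real points, so they agree everywhere. For $m=0$ both sides
remain holomorphic on the larger convex set where $\re t_k>0$.
\end{proof}

\section{The transformation of type $A$}

Assume \eqref{real} again. Here straight contours suffice. We say that $(W;\ul T,\ul S)$ has
type $\ul k$ if $T_j+S_j=A_{k_j}$ for all $j$. Let $\mathcal{K}$ now be the set of types for
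which \eqref{A} holds whenever \eqref{Adom} does. Passing to the primed parameters is an
involution, so $\mathcal{K}$ is stable under $\ul k\mapsto-\ul k$, as well as under
permutations. The domain \eqref{Adom} is convex. To show that a type lies in $\mathcal{K}$,
it is therefore enough to prove \eqref{A} for one permitted choice of the real parts and for
generic imaginary parts.

\subsection{The determinantal case}
\begin{lem}\label{baseA}
$\mathcal{K}$ contains the types with all entries $\pm1$.
\end{lem}
\begin{proof}
Now $m=n$, and the pairs $(T_j,S_j)$ are $(\frac12P_1+X_k,\frac12P_1-X_k)$ and
$(\frac12P_2+Y_k,\frac12P_2-Y_k)$ for $1\leq k\leq n$, with $X_k,Y_k\in\G_{1/2}$. We take
$w,x_k,y_k$ imaginary, and write $|X|=\sum_kX_k$. The dual integral is obtained by the
substitution
\begin{equation}\label{subst}
(X,Y,W)\mapsto(-Y,-X,W'),\qquad W'=W+|X|+|Y|.
\end{equation}
By \eqref{special}, the product in \eqref{A} equals
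\[
\prod_{k<l}\frac{[X_k-X_l]_2[Y_k-Y_l]_1}{[X_k-X_l]_1[Y_k-Y_l]_2}.
\]
So we must show that $H=\prod_{k<l}[X_k-X_l]_1[Y_k-Y_l]_2\;\cA_n(W;\ul T,\ul S)$ is invariant
under \eqref{subst}.

In the hyperbolic case put $f_e(U)=1/\langle U\rangle_e$ and $h_e=1$. In the elliptic case
choose a generic $c\in\C$ and put
\[
f_e(U)=\frac{\langle U+c\rangle_e}{[c]_e\langle U\rangle_e},\qquad
h_e(U)=\frac{[U+c+\frac n2P_e]_e}{[c]_e}.
\]
The classical determinants of Cauchy and of Frobenius \cite{F}, applied to $\vartheta_e$, give
\[
\det_{1\leq j,k\leq n}f_e(X_k+Z_j)=h_e(|X|+|Z|)\,
\frac{\prod_{k<l}[X_k-X_l]_e[Z_k-Z_l]_e}{\prod_{j,k}\langle X_k+Z_j\rangle_e}.
\]
For $e=2$ the extra signs are harmless: their product is the same on the two sides. Using
\eqref{special} and expanding the determinants, we obtain
\begin{multline*}
h_1(W+|X|)\,h_2(W+|Y|)\,H\\
=(-1)^{\binom n2}\sum_{\sigma\in\mathfrak{S}_n}\operatorname{sgn}(\sigma)
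\int_{|Z|=W}\prod_{j=1}^nf_1(X_j+Z_j)f_2(Y_{\sigma(j)}+Z_j)\,dZ_1\cdots dZ_{n-1}.
\end{multline*}
Each term is a well defined, absolutely convergent integral. Indeed, $f_e$ is regular on the
cycle, is multiplied by constants under $\Lambda$, and decays exponentially in the hyperbolic
case. In the term of $\sigma$ replace $Z_j$ by $Z_j-X_j-Y_{\sigma(j)}$. The result is
\[
\int_{|Z|=W'}\prod_{j=1}^nf_1(Z_j-Y_{\sigma(j)})f_2(Z_j-X_j)\,dZ_1\cdots dZ_{n-1},
\]
which is the term of $\sigma^{-1}$ after the substitution \eqref{subst}. The factors
$h_1(W+|X|)$ and $h_2(W+|Y|)$ are nonzero and invariant under \eqref{subst}.
\end{proof}

\subsection{Pinching}
\begin{lem}\label{pinchA}
$\mathcal{K}$ satisfies condition {\rm(b)} of Lemma \ref{induction}.
\end{lem}
\begin{proof}
Put $\mu=\alpha_{k'}/\alpha_{k_1}\in(0,1)$ and choose parameters of type $\ul k$ with
\[
\re w=0,\qquad\re t_j=\mu\alpha_{k_j},\qquad\re s_j=(1-\mu)\alpha_{k_j}.
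\]
Then $\re w'/m=(2\mu-1)\omega$, and \eqref{Adom} amounts to $0<\re t_j<2\mu\omega$ and
$0<\re s_j<2(1-\mu)\omega$. These inequalities hold. Put $V=A_{k'}-T_1$, so that $\re v=0$,
and assume $\im(w-v)\notin\Pi$. The parameters
\[
W+V,\qquad\ul T^\delta=(T_1-\delta,\ \delta-V,\ T_2,\ldots,T_N),\qquad
\ul S^\delta=(\delta+V,\ S_1-\delta,\ S_2,\ldots,S_N)
\]
have type $(k',k'',k_2,\ldots,k_N)$, with ranks $n+1$ and $m$. Their primed point is again
$W'$. They satisfy \eqref{Adom} for small $\delta>0$, and its second half also for $\delta=0$.
Divide \eqref{A} for these parameters by $\Gamma(2\delta)$. At $\delta=0$ the two additional
gamma functions in the dual integrand cancel. So the right hand side tends to
\[
K\prod_{k,l}\Gamma(T_k+S_l)\;\cA_m(W';\ul T',\ul S'),\qquad
K=\prod_{k=1}^N\Gamma(T_k+V)\Gamma(S_k-V)\neq0,\infty.
\]

On the left we argue as for \eqref{limC}. Let $\|Z\|$ be the distance from $Z$ to $V+\Lambda$.
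Restrict to the region where $\|Z_0\|\leq\|Z_j\|$ for all $j$, and replace $(n+1)!$ by $n!$.
(Ties form a null set; for $n=1$ this uses $\im(w-v)\notin\Pi$.) On this region
$\Gamma(\delta\pm(Z_j-V))/\Gamma(\pm(Z_j-Z_0))$ is locally bounded, uniformly in $\delta$.
Integrating first over $Z_1+\cdots+Z_n=W+V-Z_0$ gives
\[
\cA_{n+1}(W+V;\ul T^\delta,\ul S^\delta)
=\int_{\T_0}\Gamma(\delta\pm(Z_0-V))F_\delta(Z_0)\,dZ_0.
\]
By dominated convergence, $F_\delta(Z_0)\to K\cA_n(W;\ul T,\ul S)$ as $(\delta,Z_0)\to(0,V)$.
The part of the integral away from $V$ stays bounded. So by Lemma \ref{poisson} the left hand
side, divided by $\Gamma(2\delta)$, tends to $K\cA_n(W;\ul T,\ul S)$.
\end{proof}

\subsection{The transformation}
\begin{thm}[Transformation of type $A$]\label{thmA}
Let $L(r,a)$ be any lens space and let $\re\omega_1,\re\omega_2>0$. Let $n,m\geq1$, and let
$W,T_k,S_k\in\G_0$ $(1\leq k\leq n+m)$ satisfy $\sum_k(T_k+S_k)=m\Omega$ and \eqref{Adom}. Then
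\eqref{A} holds, in the hyperbolic and in the elliptic case.
\end{thm}
\begin{proof}
Under \eqref{real}, Lemmas \ref{induction}, \ref{baseA} and \ref{pinchA} give \eqref{A} for
every type. If all continuous coordinates are real, then \eqref{Adom} implies
$0<t_k+s_k<2\omega$. By Lemma \ref{dense} we can reach a type by changing the $s_k$ slightly
and the $\hat s_k$ by multiples of $2r$. Thus \eqref{A} holds at all real points, by continuity
also when $\omega_1/\omega_2$ is rational. Analytic continuation over the convex domain
\eqref{Adom}, as in Theorem \ref{thmC}, completes the proof.
\end{proof}

\section{The Selberg integral}

\subsection{A double integral}
Denote the left hand side of \eqref{S} by $\cS_n(\ul T)$. Let $n\geq2$ and
$\omega_1,\omega_2>0$, and take $\re g$ small, in particular smaller than $\re t_6$. Put
$U=T_6+(n-1)G$. We consider
\begin{multline*}
M=\frac{1}{2^{2n-1}n!(n-1)!}\int_{\T_\nu^n}\int_{\T_{\nu+\hat g/2}^{n-1}}
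\frac{\prod_{j=1}^n\prod_{l=1}^{n-1}\Gamma(\frac12G\pm Z_j\pm Y_l)}
{\prod_{j<l}\Gamma(\pm Z_j\pm Z_l)\prod_{j<l}\Gamma(\pm Y_j\pm Y_l)}\\
\times\prod_{l=1}^{n-1}
\frac{\Gamma(T_6-\frac12G\pm Y_l)\Gamma(\Omega-U-\frac12G\pm Y_l)}{\Gamma(\pm2Y_l)}\,dY_l\\
\times\prod_{j=1}^n\frac{\Gamma(U\pm Z_j)\prod_{k=1}^5\Gamma(T_k\pm Z_j)}{\Gamma(\pm2Z_j)}\,dZ_j.
\end{multline*}

\begin{lem}\label{fubini}
$M$ converges absolutely when $\re g$ is small enough.
\end{lem}
\begin{proof}
Only the hyperbolic case needs an argument. Put $b_j=|\im z_j|$ and $b_l'=|\im y_l|$. By
Proposition \ref{props}(iv) the integrand is
$O\bigl(\exp(2\rho E+c\re g\,(\sum b_j+\sum b_l'))\bigr)$, where $c$ depends only on $n$, $r$ and
the periods, and
\[
E=-\sum_jb_j+\sum_lb_l'+\sum_{j<l}\max(b_j,b_l)+\sum_{j<l}\max(b_j',b_l')
-\sum_{j,l}\max(b_j,b_l').
\]
For $s>0$, let $p(s)$ and $q(s)$ count the $b_j$ and the $b_l'$ that exceed $s$. Write each term
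of $E$ as the integral over $s$ of an indicator function. This gives
\[
E=-\frac12\int_0^\infty\bigl(p+q+(p-q)^2\bigr)\,ds
\leq-\frac12\Bigl(\sum_jb_j+\sum_lb_l'\Bigr).\qedhere
\]
\end{proof}

\subsection{The evaluation}
\begin{thm}[Selberg integral]
Let $L(r,a)$ be any lens space and let $\re\omega_1,\re\omega_2>0$. Let $G\in\G_0$ and
$T_1,\ldots,T_6\in\G_\nu$ satisfy $(2n-2)G+\sum_kT_k=\Omega$, $\re g>0$ and $\re t_k>0$. Then
\eqref{S} holds in the elliptic case, and under \eqref{Sconv} in the hyperbolic case.
\end{thm}
\begin{proof}
For $n=1$ this is \eqref{NRlens}. Let $n\geq2$ and take the parameters as in \S5.1. Both the
$Y$-integral and the $Z$-integral in $M$ are instances of Theorem \ref{thmC} with $m=0$.
Integrating over $Y$ first, and using $\Gamma(U\pm Z_j)\Gamma(\Omega-U\pm Z_j)=1$, we find
\[
M=\frac{\Gamma(G)^n}{\Gamma(nG)}\,\cS_n(\ul T).
\]
Integrating over $Z$ first, and using the reflection formula in the same way, we find
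\[
M=\Gamma(G)^{n-1}\prod_{k<l\leq5}\Gamma(T_k+T_l)\prod_{k=1}^5\Gamma(T_k+U)\;
\cS_{n-1}(T_1+\tfrac12G,\ldots,T_5+\tfrac12G,T_6-\tfrac12G).
\]
The two expressions agree by Lemma \ref{fubini}. The right hand side of \eqref{S} satisfies the
same recursion, so \eqref{S} follows by induction for these parameters. The parameter domain of
the theorem is open, with nonempty convex fibres over the set of periods. Hence it is connected,
and the general case follows by analytic continuation.
\end{proof}

\section{Appendix: The lens gamma function}

In this section $\gamma(x)$ stands for $\gamma(x;r\omega_1,r\omega_2)$. We use the following
standard facts, see \cite{Ru1}, \cite[Thm.~A.1]{Ru2} and \cite[\S6]{St}. In the elliptic case they
follow directly from \eqref{ell}. The function $\gamma$ is meromorphic in $x$ and in the periods.
Its poles lie in $-r\Z_{\geq0}\omega_1-r\Z_{\geq0}\omega_2+i\Pi$. Those in $i\Pi$ are simple, and
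the residue at $0$ is $\kappa$. Furthermore $\gamma(r\omega)=1$,
$\gamma(x)\gamma(2r\omega-x)=1$, and
\begin{equation}\label{gammadiff}
\gamma(x+r\omega_2)=\vartheta_1(x)\gamma(x),\qquad
\gamma(x+r\omega_1)=\vartheta_2(x)\gamma(x).
\end{equation}
In the hyperbolic case, locally uniformly in $\re x$ and in the periods,
\begin{equation}\label{gammaas}
\gamma(x)\asymp\exp\Bigl(-\operatorname{sgn}(\im x)\,
\frac{\pi i(x-r\omega)^2}{2r^2\omega_1\omega_2}\Bigr),\qquad|\im x|\to\infty.
\end{equation}
(The cited result gives the upper bound, and the reflection formula then gives the lower bound.)

Write $ad=1+rh$. Then $h$ is odd. Since $a$ is odd too, $dr$ is even. The definition \eqref{eps}
prescribes the behaviour of $\epsilon$ under the shift by $1$. The next lemma shows that it obeys
a similar rule under the shift by $a$.

\begin{lem}\label{recip}
For all $\ell\in\Z$,
\[
\epsilon(a+1-\ell)=\epsilon(\ell),\qquad
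\epsilon(\ell+a)=(-1)^{\ell+\lceil\ell/r\rceil}\epsilon(\ell),\qquad
\epsilon(\ell+r)=(-1)^{d\ell}\epsilon(r)\epsilon(\ell).
\]
\end{lem}
\begin{proof}
For an integer $b$ we have $\lceil(1-b)/r\rceil=1-\lceil b/r\rceil$. Hence
$\lceil d(a-\ell)/r\rceil+\lceil d\ell/r\rceil=h+1$ is even, and so
$\epsilon(a+1-\ell)\epsilon(\ell)$ does not depend on $\ell$. It equals $1$ at $\ell=(a+1)/2$.
This proves the first formula.

In particular $\epsilon(a)=\epsilon(1)=1$, which is the second formula for $\ell=0$. When $\ell$
increases by one, $\epsilon(\ell+a)/\epsilon(\ell)$ is multiplied by $-1$ to the power
\[
\Bigl\lceil\frac{d(\ell+a)}{r}\Bigr\rceil-\Bigl\lceil\frac{d\ell}{r}\Bigr\rceil
=h+\Bigl\lceil\frac{d\ell+1}{r}\Bigr\rceil-\Bigl\lceil\frac{d\ell}{r}\Bigr\rceil.
\]
This exponent is even exactly when $r$ divides $\ell$. The same is true of the increment of
$\ell+\lceil\ell/r\rceil$, and the second formula follows. Finally,
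$\epsilon(\ell+r)/\epsilon(\ell)$ is multiplied by $(-1)^d$ when $\ell$ increases by one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{props}]
Let $J(\hat z)$ be the index set of the product in \eqref{Gamma}, and let $\Gamma^0(Z)$ be that
product. On $J(\hat z)$ each of $j$ and $k$ takes every value $0,\ldots,r-1$ exactly once.

(i) The map $(j,k)\mapsto(r-1-j,r-1-k)$ is a bijection from $J(\hat z)$ to $J(a+1-\hat z)$. With
Lemma \ref{recip} this gives the reflection formula. In $\Gamma^0(Z+P_2)/\Gamma^0(Z)$ all factors
cancel except those belonging to $(j_0,0)\in J(\hat z)$, where
$j_0=r\lceil d\hat z/r\rceil-d\hat z$. By \eqref{gammadiff},
\[
\frac{\Gamma^0(Z+P_2)}{\Gamma^0(Z)}=\vartheta_1(z+j_0\omega_1)
=(-1)^{\lceil d\hat z/r\rceil}\vartheta_1(z-d\hat z\omega_1).
\]
Similarly, with $k_0=r\lceil\hat z/r\rceil-\hat z$,
\[
\frac{\Gamma^0(Z+P_1)}{\Gamma^0(Z)}=\vartheta_2(z+k_0\omega_2)
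=(-1)^{\lceil\hat z/r\rceil}\vartheta_2(z-\hat z\omega_2).
\]
The ceiling functions are cancelled by \eqref{eps} and by Lemma \ref{recip}, respectively.

(ii) The location of the poles is clear from \eqref{Gamma}. A pole with $\re z=0$ can only come
from the factor $(j,k)=(0,0)$, which is present exactly when $r$ divides $\hat z$. The other
elements of $J(0)$ are permuted by $(j,k)\mapsto(r-j,r-k)$. So at $z=0$ their factors multiply to
$1$; a fixed point contributes $\gamma(r\omega)=1$.

(iii) Since $\Gamma^0(Z+R)=\Gamma^0(Z)$ and $dr$ is even, the statements about $R$ follow from the
last formula of Lemma \ref{recip}. For the shift by $I$, put $x=z-\omega$,
$j'=j-\frac{r-1}{2}$ and $k'=k-\frac{r-1}{2}$. Then
\begin{equation}\label{centred}
z+j\omega_1+k\omega_2-r\omega=x+j'\omega_1+k'\omega_2,\qquad
\sum_{J(\hat z)}j'=\sum_{J(\hat z)}k'=0.
\end{equation}
Hence the cubic exponents \eqref{ell} of the factors of $\Gamma(Z)$ add up to
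$-\pi x^3/(3r\omega_1\omega_2)$ plus a polynomial in $x$ of degree at most one. The infinite
products have period $i$. It follows that
\[
E(Z)=\frac{\Gamma(Z+I)}{\Gamma(Z)}
\exp\Bigl(-B\bigl(Z+\tfrac12(I-\Omega),Z+\tfrac12(I-\Omega)\bigr)\Bigr)
\]
does not depend on $z$. By (i) and the formula for $\vartheta_1$, the shift $Z\mapsto Z+P_2$
multiplies $\Gamma(Z+I)/\Gamma(Z)$ by
\[
\frac{[Z+I]_1}{[Z]_1}
=-\exp\Bigl(\frac{2\pi i}{r}\Bigl(d\hat z-\frac{z+i/2}{\omega_1}\Bigr)\Bigr)
=\exp\Bigl(2B\bigl(P_2,Z+\tfrac12(I-P_1)\bigr)\Bigr).
\]
The second equality uses $\exp(\pi i(1-ad)/r)=-1$. Thus $E(Z+P_2)=E(Z)$, and $E$ is constant. The
identity $E(U)=E(V-I)$ is the required formula.

(iv) By \eqref{gammaas} and \eqref{centred},
\[
\Gamma(Z)\asymp\exp\Bigl(-\operatorname{sgn}(\im z)\,
\frac{\pi i(z-\omega)^2}{2r\omega_1\omega_2}\Bigr),\qquad|\im z|\to\infty.
\]
Apply this to $U+Z$ and to $V-Z$, and multiply.
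\end{proof}

\end{document}
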